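\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\LL{{\mathcal L}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\e}{\eqref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Zeros of Jensen--Hermite polynomials for the Riemann xi function at real shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan attached linear combinations $P^{d,n}$ of Hermite polynomials to the Riemann xi function, and proved that their zeros are real once the shift $n$ exceeds a multiple of $d^{3/4}\log^2 d$. The shift may be any real number, while the recent proof of the Riemann hypothesis settles only the shifts $0,1,2,\dots$. We show that the zeros are real for every real shift beyond $C\log d/\log\log d$, and that this fails for shifts as large as $c\sqrt{\log d}/(\log\log d)^2$. For each fixed real shift other than $0,1,2,\dots$ the number of non-real zeros is $d^{1/4+o(1)}$.
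\end{abstract}

\section{Introduction}

Let $\xi(s):=\frac12 s(s-1)\pi^{-s/2}\G(s/2)\zeta(s)$ and write
\[
 \Theta(z):=\xi(1/2+\sqrt z)=\sum_{m=0}^\infty \frac{\g(m)}{m!}z^m .
\]
Riemann's formula $\Theta(w^2)=2\int_0^\infty\Phi(y)\cosh(wy)\,dy$, with the positive kernel
\[
 \Phi(y):=\sum_{m=1}^\infty\bigl(4\pi^2m^4e^{9y/2}-6\pi m^2e^{5y/2}\bigr)e^{-\pi m^2e^{2y}},
\]
expresses the coefficients as moments:
\begin{equation}\label{gam}
 \g(\nu)=\frac{2\,\G(\nu+1)}{\G(2\nu+1)}\int_0^\infty\Phi(y)\,y^{2\nu}\,dy .
\end{equation}
This makes sense for all $\nu>-1/2$ and continues to an entire function of $\nu$. So for every degree $d\geq1$ and every real \emph{shift} $\nu$ we have the polynomials
\[
 J^{d,\nu}(X):=\sum_{j=0}^d\binom dj\g(\nu+j)X^j,\qquad
 P^{d,\nu}(X):=\sum_{j=0}^d\binom dj\g(\nu+j)H_{d-j}(X),
\]
where $H_k$ is the $k$th Hermite polynomial. The first are the Jensen polynomials, and the second were introduced for integer shifts by O'Sullivan \cite{OS}. A function with only real zeros is called \emph{hyperbolic}. The Riemann hypothesis (RH) is equivalent to the hyperbolicity of either family for all $d$ and all shifts $n\in\Z_{\geq0}$, and $P^{d,\nu}$ is hyperbolic whenever $J^{d,\nu}$ is \cite[Thms.~1.1, 1.2, Cor.~3.7]{OS}.

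Griffin, Ono, Rolen and Zagier \cite{GORZ} proved that $J^{d,n}$ is hyperbolic when $n$ is large in terms of $d$. A threshold exponential in $d$ was given in \cite{GORTTW}. Kim and Lee \cite{KL}, refining an argument of Chasse \cite{Cha}, lowered it to $d^{1/2+\epsilon}$, and Holland \cite{Hol} obtained another polynomial range together with a semicircle law. For the second family, \cite[Thm.~1.3]{OS} gives hyperbolicity when $d$ is large and $n/\log^2n\geq d^{3/4}/2$. That proof rests on the asymptotics of \e{gam} and has no need for $n$ to be an integer. It therefore shows $N(d)\ll d^{3/4}\log^2d$, where
\[
 N(d):=\inf\bigl\{N\geq0 : P^{d,\nu}\text{ is hyperbolic for all real }\nu\geq N\bigr\}.
\]

In November 2026 a formally verified proof of RH was released by Alp\"oge \cite{Alp}; see also \cite{Ban}. It disposes of the shifts $0,1,2,\dots$, because differentiation preserves the hyperbolicity of $\Theta$. Fractional differentiation has no such property, and we will see that the other shifts behave quite differently. We have not checked \cite{Alp}, and each use of RH below is marked.

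Put $S(t):=\pi^{-1}\arg\zeta(1/2+it)$ as usual, and $S^*(T):=\sup_{0<t\leq T}|S(t)|$.

\begin{theorem}\label{main}
For all large $d$ we have
\begin{equation}\label{mainb}
 \frac{\sqrt{\log d}}{(\log\log d)^2}\ll N(d)\ll S^*(d)\ll\frac{\log d}{\log\log d}.
\end{equation}
The last two inequalities use RH. Without RH we have the first inequality and $N(d)\leq(1/16+o(1))\log d$.
\end{theorem}

The final inequality in \e{mainb} is Littlewood's \cite[Thm.~14.13]{Tit}. Thus the true threshold lies between two powers of $\log d$. We do not determine its exact order. The exponents $1/2$ and $1$ in \e{mainb} are also those of the known lower and upper bounds for $S^*$. Farmer, Gonek and Hughes \cite{FGH} conjecture that $S^*(T)\ll\sqrt{\log T\log\log T}$, and by Theorem \ref{main} this would give $N(d)=(\log d)^{1/2+o(1)}$.

The lower bound comes from a stronger statement. Let $Z(d,\nu)$ be the number of non-real zeros of $P^{d,\nu}$.

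\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that $Z(d,\nu)\geq d^{1/4-o(1)}$ as $d\to\infty$, uniformly for real $\nu$ with
\begin{equation}\label{range}
 |\nu|\leq \frac{c\sqrt{\log d}}{(\log\log d)^2},\qquad
 \operatorname{dist}(\nu,\Z_{\geq0})\geq\exp\Bigl(-\frac{c\sqrt{\log d}}{\log\log d}\Bigr).
\end{equation}
\end{theorem}

So in this range hyperbolicity survives only in very short intervals about $0,1,2,\dots$. The exponent $1/4$ is the correct one.

\begin{theorem}\label{upper}
For $d\geq2$ we have $Z(d,\nu)\ll d^{1/4}\log d$. The implied constant is absolute for $\nu\geq0$, and depends only on $\nu$ for $\nu<0$.
\end{theorem}

Neither of these two theorems uses RH. Adding RH for the first case below, we obtain a classification of all real shifts.

\begin{cor}\label{class}
Fix $\nu\in\R$. If $\nu\in\Z_{\geq0}$ then $P^{d,\nu}$ is hyperbolic for every $d$. Otherwise $Z(d,\nu)=d^{1/4+o(1)}$ as $d\to\infty$, and neither $P^{d,\nu}$ nor $J^{d,\nu}$ is hyperbolic for large $d$.
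\end{cor}

For an example, set
\begin{equation}\label{thnu}
 \Theta_\nu(z):=\sum_{m=0}^\infty\frac{\g(\nu+m)}{m!}z^m .
\end{equation}
By Corollary \ref{class} and \cite[Thm.~3.5]{OS}, this function is hyperbolic exactly when $\nu\in\Z_{\geq0}$. If $2\nu+1$ is a positive integer then a comparison of Taylor coefficients shows that $(4\pi)^\nu\Theta_\nu(-|k|^2)$ is the Fourier transform of $\Phi(|x|)$ on $\R^{2\nu+1}$. As a function of $|k|$, this transform is therefore hyperbolic in every odd dimension and in no even dimension.

The failure at all small $\nu\neq0$ may be compared with Newman's conjecture for the heat flow, proved by Rodgers and Tao \cite{RT}, though here it occurs on both sides of $0$. Lagarias and Montague \cite{LM} found non-real zeros for the ordinary integral of $\xi(1/2+it)$. The result nearest to Theorem \ref{upper} is that of Ono \cite{Ono}, who showed without RH that $J^{d,0}$ has $O(\sqrt{d\log d})$ non-real zeros.

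Sect.~\ref{herm} shows that the hyperbolicity of $P^{d,\nu}$ follows if the zeros of $\Theta_\nu$ of size $O(\sqrt d)$ are real. These zeros are treated in Sect.~\ref{large} by a saddle-point calculation, combined with the method of Jensen disks and Gontcharoff's inequality from \cite{Kim,KK}, which also underlies \cite{KL}. Theorem \ref{lower} is proved in Sects.~\ref{res} and \ref{nonreal} with a form of Soundararajan's resonance method \cite{Sou}. A derivative of non-integer order is not a local operator, so a very large value of $\zeta$ is felt some distance away, where it swamps the oscillation that real zeros require.

\section{Preliminaries}

The letter $C$ denotes a constant that may change from line to line. Write $\xi(s)=G(s)\zeta(s)$. Stirling's formula and the functional equation give
\begin{gather}
 \frac{G'}{G}(s)=\frac12\log\frac s{2\pi}+O\Bigl(\frac1{|s|}\Bigr)\qquad(|\arg s|\leq 3\pi/4,\ |s|\geq3/2),\label{stir}\\
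 \log|\xi(1/2+w)|\leq C(1+|\Re w|)\log(2+|w|)-\tfrac\pi4|\Im w|\qquad(w\in\C).\label{xib}
\end{gather}
With $\rho:=2+|z|^{1/2}$ it follows that
\[
 |\Theta(z-x)|\leq\exp\bigl(C\rho\log\rho-\sqrt x/2\bigr)\qquad(x\geq0).
\]
Indeed $w=\sqrt{z-x}$ has $|w|\leq3\rho$ if $x\leq4\rho^2$, and otherwise $|\Im w|\geq\sqrt{3x}/2$ and $|\Re w|\leq\rho^2/\sqrt x$.

We claim that, for any integer $k\geq0$ with $k>\nu$,
\begin{equation}\label{weyl}
 \Theta_\nu(z)=\frac1{\G(k-\nu)}\int_0^\infty\Theta^{(k)}(z-x)\,x^{k-\nu-1}\,dx .
\end{equation}
Integration by parts shows that the right side is independent of $k$. It thus defines an entire function of $z$ and $\nu$, on which $\partial/\partial z$ acts by raising $\nu$ by $1$. Take $z=0$, $k=0$ and $-1/2<\nu<0$, and put $x=t^2$. Riemann's formula and
$\int_0^\infty\cos(ty)t^{-2\nu-1}dt=\G(-2\nu)\cos(\pi\nu)y^{2\nu}$
then give the value \e{gam}. This proves both the continuation of $\g$ and \e{weyl}.

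From \e{weyl} and Cauchy's estimates,
\begin{equation}\label{growth}
 \log|\Theta_\nu(z)|\leq C\rho\log\rho+C(|\nu|+2)\log(|\nu|+2)\qquad(\nu\in\R),
\end{equation}
so $\Theta_\nu$ has order at most $1/2$. For $\nu>-1$ we also have
\begin{equation}\label{hankel}
 \Theta_\nu(z)=\frac{\G(\nu+1)}{2\pi i}\int\Theta(s)(s-z)^{-\nu-1}\,ds
\end{equation}
on a positive loop about the ray $z-[0,\infty)$, as we see by collapsing the loop when $-1<\nu<0$ and continuing in $\nu$. With $D:=d/dx$, the generating function of the Hermite polynomials gives
\begin{equation}\label{gen}
 P^{d,\nu}(x/2)=\Theta_\nu(D)H_d(x/2)=\frac{d!}{2\pi i}\oint\Theta_\nu(s)e^{xs-s^2}\frac{ds}{s^{d+1}} .
\end{equation}

The quantity $(4\nu+2)\g(\nu+1)/\g(\nu)$ is a ratio of moments of $\Phi$, and it increases with $\nu$ by H\"older's inequality. At large integers it is $O(\log^2\nu)$ by \cite[Lemma 8.2]{OS}. Hence
\begin{equation}\label{ratio}
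 \g(\nu+1)/\g(\nu)\ll1\qquad(\nu\geq0).
\end{equation}

\begin{lemma}\label{parab}
There is a constant $C_0\geq2$ such that, for all $\nu\geq-2$, the zeros of $\Theta_\nu$ lie in
\[
 \{w^2:|\Re w|\leq C_0\}=\{x+iy: y^2\leq4C_0^2(C_0^2-x)\}.
\]
\end{lemma}

\begin{proof}
The region is closed and convex, and the Gauss--Lucas theorem holds for functions of order less than $1$. So we may assume $\nu=-\lambda$ with $1\leq\lambda\leq2$. Let $w=b+i\tau$ with $b\geq2$, $\tau\geq0$, and put $\ell:=\frac12\log|w|$. It suffices to show, uniformly as $|w|\to\infty$, that
\begin{equation}\label{par}
 \Theta_{-\lambda}(w^2)\sim\xi(1/2+w)(2w/\ell)^\lambda .
\end{equation}
In \e{weyl} take $k=0$ and $x=w^2-v^2$. By \e{xib} we may let $v$ run horizontally from $w$ to $1+i\tau$ and then up to $1+i\infty$, noting that $\Re x>0$ on this path after its initial point.

For $\Re v\geq1$ we have $(\xi'/\xi)(1/2+v)=\frac12\log|v|+O(1)$. On the first part, with $v=w-y$, the ratio $\xi(1/2+v)/\xi(1/2+w)$ is therefore $e^{-y\ell+O(y)}$ for $y\leq1$, and it has modulus at most $e^{-y\ell/3}$ throughout. Since $x=y(2w-y)$, dominated convergence in the variable $y\ell$ shows that this part is asymptotic to the right side of \e{par}. On the second part we have $\xi(3/2+i\tau+iy)\ll|\xi(3/2+i\tau)|e^{-y/2}$. Its contribution is $\ll|\xi(1/2+w)|\,|w|^\lambda\, b\,e^{-(b-1)\ell/3}$, which is negligible.
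\end{proof}

\section{Linear combinations of Hermite polynomials}\label{herm}

By Sturm comparison \cite[Sect.~6.3]{Sz}, the zeros of $H_d(x/2)$ lie in $[-4\sqrt d,4\sqrt d]$ and are at least $2\pi/\sqrt{2d+1}$ apart. The next result takes the place of the coefficient criterion of Tur\'an used in \cite{OS}.

\begin{theorem}\label{transfer}
Let $F$ be a real entire function of order less than $1$ with $F(0)\neq0$. Suppose that its non-real zeros $\alpha+i\beta$, listed with multiplicity, satisfy
\[
 |\alpha|\geq2\sqrt d,\qquad \sum\frac{\beta^2}{|\alpha|^3}\leq\frac1{8\sqrt d}.
\]
Then $F(D)H_d(x/2)$ is hyperbolic.
\end{theorem}

\begin{proof}
In the Hadamard product of $F$, replace every non-real zero by its real part and call the result $F_0$. This converges since $1/|\alpha|\leq\sqrt2/|\alpha+i\beta|+\beta^2/|\alpha|^3$. The operator $F_0(D)$ preserves hyperbolicity by the Hermite--Poulain theorem. So it is enough to treat $\Psi(D)H_d(x/2)$ for $\Psi:=F/F_0$. We have
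\[
 \lambda(z):=\frac{\Psi'}{\Psi}(z)=-\sum\frac{\beta^2}{(z-\alpha)(z-\alpha-i\beta)(z-\alpha+i\beta)},
\]
summed over all the non-real zeros.

The polynomials $p_k(x):=\Psi(D)H_k(x/2)$ have exponential generating function $\Psi(z)e^{xz-z^2}$. Differentiating it gives
\begin{equation}\label{rec}
 \sum_k p_{k+1}(x)\frac{z^k}{k!}=\bigl(x-2z+\lambda(z)\bigr)\sum_kp_k(x)\frac{z^k}{k!}.
\end{equation}
Let $q$ be the non-zero vector with entries $q_k:=p_k(x)/\sqrt{2^kk!}$ for $0\leq k<d$, and let $A$ be the nilpotent $d\times d$ matrix whose only non-zero entries are $A_{k,k-1}=\sqrt{k/2}$. If $p_d(x)=0$ then \e{rec} says
\[
 xq=\bigl(2A+2A^{t}-\lambda(A)\bigr)q .
\]
The case $\Psi=1$ shows that the eigenvalues of the symmetric matrix $2A+2A^t$ are the zeros of $H_d(x/2)$. As $\|A\|\leq\sqrt d\leq|\alpha|/2$, the Neumann series gives
\[
 \|\lambda(A)\|\leq8\sum\frac{\beta^2}{|\alpha|^3}\leq\frac1{\sqrt d}<\frac\pi{\sqrt{2d+1}} .
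\]
By the Bauer--Fike theorem, for $0\leq s\leq1$ the eigenvalues of $2A+2A^t-s\lambda(A)$ lie in the $d$ disjoint disks of radius $1/\sqrt d$ about these zeros. By continuity in $s$ each disk holds exactly one eigenvalue, and it is real because the matrix is real.
\end{proof}

\begin{theorem}\label{count}
Let $F(z)=\sum_jc_jz^j/j!$ be entire with all $c_j>0$. Then the number of non-real zeros of $F(D)H_d(x/2)$ is at most $1+2\log_2\bigl(F'(20\sqrt d)/F'(0)\bigr)$.
\end{theorem}

\begin{proof}
For $p(x):=H_d(x/2)$, Hermite's equation gives $2p^{(j+2)}=xp^{(j+1)}-(d-j)p^{(j)}$. Define polynomials $b_0,\dots,b_d$ by
\[
 b_0=0,\quad b_1=1,\quad 2b_{j+2}=xb_{j+1}-(d-j)b_j,\qquad\text{and set}\qquad B(x):=\sum_{j=1}^d\frac{c_j}{j!}b_j(x).
\]
At each zero of $p$ we then have $F(D)p=Bp'$. So $F(D)p$ changes sign between two consecutive zeros of $p$ unless $B$ vanishes on that closed interval. If $B$ has $m$ zeros in $[-4\sqrt d,4\sqrt d]$, we obtain at least $d-1-2m$ real zeros.

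At $x_0:=4\sqrt d$, induction shows $b_{j+1}(x_0)\geq\sqrt d\,b_j(x_0)\geq0$, and hence $B(x_0)\geq c_1$. For complex $|x|\leq R:=20\sqrt d$, induction shows $|b_j(x)|\leq R^{j-1}$, and hence $|B(x)|\leq F'(R)$. Jensen's formula on $|x-x_0|\leq16\sqrt d$ now gives $2^m\leq F'(R)/c_1$.
\end{proof}

\section{Zeros of $\Theta_\nu(z)$ for large $\nu$}\label{large}

\subsection{A saddle-point estimate}

\begin{prop}\label{local}
Fix $0<\kappa\leq1/2$. There exists $\eta>0$ such that the following holds for all large $T$. Put $L:=\frac12\log(T/2\pi)$, let $L^{1/4}\leq\nu\leq L$ and set $a:=\nu/L$. Suppose that $\zeta(\sigma+it)$ has no zeros with $\sigma\geq1/2+(1-\kappa)a$, and that for these $\sigma$
\begin{equation}\label{hypo}
 \Bigl|\frac{\zeta'}\zeta(\sigma+it)\Bigr|\leq\frac{\eta\nu}{\sigma-1/2}\qquad(|t-T|\leq L^3).
\end{equation}
Then $\Theta_\nu(-T^2+2iTy)\neq0$ for $0<y\leq2C_0$.
\end{prop}

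\begin{proof}
It is enough to reach the conclusion eventually along any sequence of such data with $T\to\infty$ and $\eta\to0$. The notation $o(\cdot)$ refers to this limit and is uniform in the other variables.

Put $F(v):=\Theta(-T^2+2iTav)$ and $B:=\log L$. For real $b$ define
\[
 E(b):=\int F(v)\bigl(i(v-b)\bigr)^{-\nu-1}\,dv,
\]
where the path runs horizontally from $-iB$ to $c-iB$ and then up to $c+i\infty$, for any $c>\max(b,0)$. When $c>|b|$, this path and its mirror image in the imaginary axis make up the loop in \e{hankel}. Since $F(-\bar v)=\overline{F(v)}$, we find
\[
 \Theta_\nu(-T^2+2iTab)=\frac{\G(\nu+1)}{2\pi(2Ta)^\nu}\Bigl(E(b)+\overline{E(-b)}\Bigr).
\]
We will prove that $|E(b)|>|E(-b)|$ for $0<b\leq2C_0/a$.

For $|av|\leq3L^2$ we have $F(v)=\xi(1/2+w)$ with $w=iT+av+O(L^4/T)$ and $dw/dv=a+O(L^2/T)$. If also $\Re v\geq c_0:=1-\kappa/2$, then \e{stir} and \e{hypo} imply
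\begin{equation}\label{logd}
 \frac{F'}F(v)=\nu+\frac{\pi ia}4+o\Bigl(\frac\nu{\Re v}\Bigr).
\end{equation}
In particular $|F(c)|$ increases on the range $c_0\leq c\leq2C_0/a+4$. Integrating \e{logd} along the polygon with vertices $c$, $c+|y|$, $c+|y|+iy$, $c+iy$ shows for these $c$ that
\begin{equation}\label{vert}
 |F(c+iy)|\leq|F(c)|(2+|y|)^{o(\nu)}\qquad(-2B\leq y\leq L^2/a).
\end{equation}
Also $|F(2/a)|\gg e^{-\pi T/4}$ by Stirling's formula, so that \e{logd} gives $|F(c)|\geq T^{-3}e^{-\pi T/4}$.

Now let $-\kappa/4\leq b\leq2C_0/a$ and write $F(b+u)u^{-\nu}=F(b+1)e^{\nu\psi(u)}$ with $\psi(1)=0$. By \e{logd}, $\psi(u)\to u-1-\log u$ uniformly for $|u-1|\leq\kappa/4$. Hence $\psi'$ has a zero $u_0=1+o(1)$, with $\psi(u_0)=o(1)$ and $\psi''(u_0)=1+o(1)$, and for some fixed $y_0>0$
\[
 \Re\bigl(\psi(u_0+iy)-\psi(u_0)\bigr)\leq-y^2/4\qquad(|y|\leq y_0).
\]
Choose $c=b+\Re u_0$. By Laplace's method, the segment $v=b+u_0+iy$ with $|y|\leq y_0$ contributes
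\begin{equation}\label{saddle}
 i^{-\nu}F(b+1)e^{\nu\psi(u_0)}\sqrt{2\pi/\nu}\,(1+o(1))
\end{equation}
to $E(b)$. The three remaining pieces are smaller than $|F(b+1)|$ by a factor exponential in $\nu$, as follows.

(i) On the rest of the vertical line below height $L^2/a$, the integrand is at most $|F(b+1)|(1+y^2)^{-\nu/4}$ by \e{vert}.

(ii) The part above height $L^2/a$ contributes at most $T^Ce^{-\pi T/4-L^2/2}$ by \e{xib}, and this is at most $|F(b+1)|e^{-L^2/3}$.

(iii) On the horizontal segment we claim that $|F(v)|\leq|F(b+1)|B^{o(\nu)}$. For $\Re v\geq c_0$ this follows from \e{logd} and \e{vert}. For $0\leq\Re v<c_0$ we have $|\Re w|\leq a$. All zeros of $\xi$ are within $a$ of the critical line, so moving $\Re w$ to $3a$ does not decrease the distance from $1/2+w$ to any of them. The Hadamard product therefore gives
\[
 |F(v)|\leq|\xi(1/2+3a+i\Im w)|=|F(3-iB+o(1))|\leq|F(b+1)|e^{3\nu}B^{o(\nu)},
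\]
which proves the claim. The segment has length $O(L)$ and $|v-b|\geq B$ on it, so it contributes at most $|F(b+1)|B^{-\nu/2}$.

Thus $E(b)$ is given by \e{saddle}. The integral for $E'(b)$ has the extra factor $(\nu+1)/(v-b)$ and is estimated in the same way. We conclude that
\[
 E'(b)/E(b)=\nu(1+o(1)),\qquad |E(b)|=|F(b+1)|e^{o(\nu)}\qquad(-\kappa/4\leq b\leq2C_0/a).
\]
So $|E|$ is strictly increasing on this interval, which settles $0<b\leq\kappa/4$. For larger $b$ we have $|E(b)|\geq|E(\kappa/4)|=|F(1)|e^{\kappa\nu/4+o(\nu)}$. On the other hand $|v+b|\geq|v|$ on the path with $c=1$, so that \e{vert}, (ii) and (iii) give $|E(-b)|\leq|F(1)|e^{o(\nu)}$.
\end{proof}

We apply this with one of the two non-decreasing functions
\begin{equation}\label{K}
 K(T):=(1/4+\epsilon)\log T\qquad\text{or, using RH,}\qquad K(T):=C_1S^*(2T)+(\log T)^{1/4},
\end{equation}
where $0<\epsilon<1/8$ is fixed and $C_1$ is a large constant. In both cases $K(T)\leq\frac38\log T$ for large $T$, by Littlewood's bound in the second.

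\begin{lemma}\label{check}
For large $T$, the conclusion of Proposition \ref{local} holds whenever $K(T)\leq\nu\leq L$.
\end{lemma}

\begin{proof}
In the first case take $\kappa=\epsilon$. Only $\sigma\geq1+\epsilon$ is then involved, where $\zeta'/\zeta\ll_\epsilon2^{-\sigma}$.

In the second case take $\kappa=1/2$. By RH, $\arg\zeta$ is harmonic in the half-strip $\sigma>1/2$, $T/2<t<2T$. It is $O(\log T)$ there \cite[Thm.~9.6(B)]{Tit}, with boundary values $\pi S(t)$ on the vertical side apart from finitely many points. Seen from a point with $\sigma\leq4$ and $|t-T|\leq2L^3$, the horizontal sides have harmonic measure $O(1/T)$. At such points $\arg\zeta\ll S^*(2T)$. The gradient estimate for harmonic functions gives $\zeta'/\zeta\ll S^*(2T)/(\sigma-1/2)$ for $\sigma\leq2$ and $|t-T|\leq L^3$, and this is trivial for $\sigma>2$. So \e{hypo} holds if $C_1$ is large enough.
\end{proof}

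\subsection{Chains of non-real zeros}

Proposition \ref{local} needs $\nu\leq L$. To remove this restriction we trace a non-real zero back through the lower derivatives, following \cite{Kim,KK}.

\begin{theorem}\label{far}
Let $K$ be either function in \e{K}. For all large real $\nu$, every non-real zero $z$ of $\Theta_\nu$ satisfies $K(3|z|^{1/2})>\nu$.
\end{theorem}

\begin{proof}
Write $\nu=\nu_0+n$ with $0\leq\nu_0<1$ and $n\in\Z$, and assume $\Im z>0$. By Jensen's theorem, a non-real zero of the derivative of a real entire function of order less than $1$ lies in a closed disk whose diameter joins two conjugate zeros of the function. So there are zeros $z_k=x_k+iy_k$ of $\Theta_{\nu_0+k}$ for $0\leq k\leq n$, with $z_n=z$, $y_k>0$ and $(x_{k+1}-x_k)^2\leq y_k^2-y_{k+1}^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{chain}
 |z_1-z_0|+\dots+|z_k-z_{k-1}|\leq y_0(1+\sqrt k).
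\end{equation}

We first show that $|z_0|\to\infty$ as $\nu\to\infty$. Suppose $|z_0|\leq R$ for a fixed $R$. The polygon with vertices $0,z_0,\dots,z_{n-1}$ has length $l\leq R(2+\sqrt n)$. Let $M$ be the maximum of $|\Theta_\nu|$ on it. At a point with arc length parameter $s$ that precedes $z_k$ we have $|\Theta_{\nu_0+k}|\leq M(l-s)^{n-k}/(n-k)!$, by downward induction on $k$. This is Gontcharoff's inequality. By \e{growth} and Cauchy's estimate on circles of radius $n$ we have $M/n!\leq e^{o(n)}n^{-n}$. Therefore
\[
 \g(\nu_0)\leq Ml^n/n!\leq e^{o(n)}(3R/\sqrt n)^n,
\]
which is false for large $n$ because $\g$ has a positive minimum on $[0,1]$.

So $T_0:=|z_0|^{1/2}$ is large, and $x_0\sim-T_0^2$, $y_0\leq3C_0T_0$ by Lemma \ref{parab}. Suppose that $\nu\geq K(2T_0)$, and let $k\leq n$ be the least integer with $\nu_0+k\geq K(2T_0)$. Then $k\ll\log T_0$, and \e{chain} shows that $z_k=-T^2+2iTy$ with $T\sim T_0$ and $0<y\leq2C_0$. Since $K(T)\leq\nu_0+k\leq L$, this contradicts Lemma \ref{check}. Hence $\nu<K(2T_0)$. Now $n\ll\log T_0$, so \e{chain} gives $|z|\geq T_0^2/2$ and the theorem follows.
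\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{lower}]
Let $R$ be a large constant, let $d$ be large and suppose $\nu\geq K(3Rd^{1/4})$. By Theorem \ref{far}, each non-real zero $z=\alpha+i\beta$ of $\Theta_\nu$ has $|z|>R^2\sqrt d$. By Lemma \ref{parab} it has $\alpha\sim-|z|$ and $\beta^2\ll|\alpha|$. The real zeros are negative, since the coefficients in \e{thnu} are positive. With \e{ratio} we obtain
\[
 \sum\frac{\beta^2}{|\alpha|^3}\ll\frac1{R^2\sqrt d}\sum_{\Theta_\nu(z)=0}\Re\Bigl(-\frac1z\Bigr)=\frac1{R^2\sqrt d}\cdot\frac{\g(\nu+1)}{\g(\nu)}\ll\frac1{R^2\sqrt d}.
\]
For $R$ large enough, Theorem \ref{transfer} and \e{gen} show that $P^{d,\nu}$ is hyperbolic. Thus $N(d)\leq K(3Rd^{1/4})$.

The first choice in \e{K} gives $N(d)\leq(1/16+o(1))\log d$, and the second gives $N(d)\ll S^*(d)+(\log d)^{1/4}$. The lower bound in \e{mainb} is Theorem \ref{lower} for the largest half-integer $\nu$ allowed by \e{range}. It also shows that the term $(\log d)^{1/4}$ may be dropped.
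\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume $d$ is large. For $\nu>\log d$ we have just seen, without RH, that $Z(d,\nu)=0$. For $0\leq\nu\leq\log d$ apply Theorem \ref{count} to $\Theta_\nu$. Here $\log\Theta_{\nu+1}(20\sqrt d)\leq Cd^{1/4}\log d$ by \e{growth}, and $-\log\g(\nu+1)\leq C(\nu+2)\log(\nu+2)$ by \e{gam}.

For fixed $\nu<0$ we repeat the proof of Theorem \ref{count}. The coefficients $c_j=\g(\nu+j)$ are positive for $j\geq j_0:=\lceil-\nu\rceil$. As $b_{j+1}(x_0)\geq\sqrt d\,b_j(x_0)$, the term $j_0$ of $B(x_0)$ outweighs the earlier ones for large $d$, and $B(x_0)\gg_\nu1$. The earlier terms change the upper bound for $|B|$ by only $d^{O_\nu(1)}$.
\end{proof}

\section{Mean values with a resonator}\label{res}

Let $T\to\infty$ and put
\[
 \LL:=\log T,\quad\Lambda:=\log\LL,\quad h:=\LL^{1/4},\quad y:=\frac{\LL}{100},\quad Q:=\prod_{p\leq y}p,\quad V:=\sum_{p\leq y}\frac1{\sqrt p},
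\]
with $p$ prime. Then $Q\leq T^{1/50}$ and $V\asymp\sqrt\LL/\Lambda$. We will often use that $h$ and $\Lambda$ are $o(V)$ and that $\LL^V=T^{o(1)}$. Our resonator is the product
\begin{equation}\label{W}
 W(t):=\prod_{p\leq y}\bigl(1+\cos((t+h)\log p)\bigr)=\sum_{ab\mid Q}2^{-\omega(ab)}(a/b)^{i(t+h)},
\end{equation}
where $\omega$ counts prime factors. It satisfies $0\leq W\leq2^{\pi(y)}=T^{o(1)}$. Fix a smooth $\phi\geq0$ of integral $1$ supported in $[1,2]$, and let $\|\cdot\|$ be the $L^2$ norm for the measure
\[
 d\mu(t):=T^{-1}\phi(t/T)W(t)\,dt .
\]
The total mass is $1+o(1)$, by integrating \e{W} termwise. The effect of $W$ on $\zeta(1/2+it+iu)$ is measured by
\[
 \Pi(u):=\prod_{p\leq y}\Bigl(1+\frac{\cos((u-h)\log p)}{\sqrt p}\Bigr)=\sum_{ab\mid Q}\frac{(a/b)^{i(h-u)}}{2^{\omega(ab)}\sqrt{ab}} .
\]

\begin{lemma}\label{Pi}
We have $0<\Pi(u)\leq e^V$ for all real $u$. Also $\Pi(u)=e^{V+o(V)}$ for $|u-h|\leq1/\LL$, and $\Pi(u)=e^{o(V)}$ for $|u|\leq2h/3$.
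\end{lemma}

\begin{proof}
With $\tau:=u-h$ we have $\log\Pi(u)=\Re\sum_{p\leq y}p^{-1/2+i\tau}+o(V)$, and only the last claim needs proof. There $|\tau|\asymp y^{1/4}$. The primes up to $y^{9/10}$ contribute $o(V)$. Split the remaining range into intervals $(x,x+x^{2/3}]$. Each contains $(1+o(1))x^{2/3}/\log x$ primes by Ingham's theorem \cite{Ing}, and on each $p^{-1/2+i\tau}=x^{-1/2+i\tau}(1+o(1))$. The sum is therefore $\int_{y^{9/10}}^yx^{-1/2+i\tau}dx/\log x+o(V)$, and the integral is $O(V/|\tau|)$.
\end{proof}

Fix a smooth, compactly supported function $\chi$ whose transform $g(u):=\int\chi(r)e^{iur}dr$ is non-negative with $g(0)>0$. The convolution square of an even bump function will do. With $\ell=\ell(t):=\frac12\log(t/2\pi)$, put
\[
 M(t):=\sum_{n\geq1}\chi(\ell-\log n)\,e^{-ih(\ell-\log n)}\,n^{-1/2+it}.
\]
This sum has $n\asymp\sqrt T$. It detects the part of $e^{iu\ell}\zeta(1/2+it+iu)$ that varies slowly with $u$.

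\begin{prop}\label{means}
We have $\|M\|^2\ll e^V$ and, uniformly for real $|u|\leq\LL^2$,
\begin{gather}
 \|\zeta(1/2+it+iu)\|^2\ll\LL\,\Pi(u)+1,\label{second}\\
 \int e^{iu\ell}\zeta(1/2+it+iu)M(t)\,d\mu(t)=g(u-h)\Pi(u)+O(T^{-1/5}).\label{corr}
\end{gather}
\end{prop}

\begin{proof}
Let $A(s)=\sum_{m\leq T^{1/50}}a_mm^{-s}$ with $|a_m|\leq1$, and let $\gamma_0$ be Euler's constant. A special case of \cite[Thm.~1]{BCR} is
\[
 \int|(\zeta A)(\tfrac12+it)|^2\phi\Bigl(\frac tT\Bigr)dt=\sum_{m,n}\frac{a_m\overline{a_n}}{[m,n]}\int\Bigl(\log\frac{t\,(m,n)^2}{2\pi mn}+2\gamma_0\Bigr)\phi\Bigl(\frac tT\Bigr)dt+O(T^{2/5}).
\]
Taking $a_m=Q^{-1/2}m^{1/2+i(u-h)}$ for $m\mid Q$, and $a_m=0$ otherwise, makes $W(t-u)=2^{-\pi(y)}Q|A(1/2+it)|^2$. Translate $t$ by $u$ in \e{second}, noting that $\phi((t-u)/T)=\phi(t/T)+O(\LL^2/T)$. Up to an error $o(1)$, the left side becomes
\[
 \sum_{ab\mid Q}\frac{(a/b)^{i(h-u)}}{2^{\omega(ab)}\sqrt{ab}}\bigl(\LL+C_\phi-\log ab\bigr)=\Pi(u)\Bigl(\LL+C_\phi-\sum_{p\leq y}\frac{c_p\log p}{1+c_p}\Bigr),
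\]
where $C_\phi$ is a constant and $c_p:=p^{-1/2}\cos((u-h)\log p)$. The last sum is $O(\sqrt y)$, and \e{second} follows.

For \e{corr} we use $\zeta(1/2+it+iu)=\sum_{m\leq T}m^{-1/2-it-iu}+O(T^{-1/2})$ from \cite[Thm.~4.11]{Tit}. The error is acceptable as $M\ll T^{1/4}$. After expanding $W$ and $M$, each term is $(na/mb)^{it}$ times a smooth function supported in $[T,2T]$ whose $k$th derivative is $O_k((\LL^2/T)^k)$. If $na\neq mb$ then $|\log(na/mb)|\gg1/(na)\gg T^{-3/5}$, so these terms are negligible by repeated integration by parts. In the other terms $m=al$ and $n=bl$, because $a$ and $b$ are coprime, and $m\leq T$ holds automatically. They give the average, with weight $T^{-1}\phi(t/T)$, of
\[
 \sum_{ab\mid Q}\frac{(a/b)^{i(h-u)}}{2^{\omega(ab)}\sqrt{ab}}\sum_{l\geq1}\frac{\chi(\ell-\log bl)}{l}\,e^{i(u-h)(\ell-\log bl)} .
\]
Comparison with an integral shows that the inner sum is $g(u-h)+O(\LL^2Q/\sqrt T)$. This proves \e{corr}. In the same way only the diagonal terms of $\|M\|^2$ matter, and they are $\ll\sum_{ab\mid Q}2^{-\omega(ab)}(ab)^{-1/2}\leq e^V$.
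\end{proof}

\section{Non-real zeros of $P^{d,\nu}(X)$}\label{nonreal}

We keep the notation of Sect.~\ref{res}, with $T:=d^{1/4}/\log d$. Let $\delta>0$ be a small constant, to be fixed at the end; the implied constants in $O(\delta)$ are absolute. If $c$ is small in terms of $\delta$, then \e{range}, together with the reflection and Stirling formulas, implies for large $d$ that
\begin{equation}\label{nuhyp}
 (|\nu|+1)\Lambda\leq\delta V,\qquad 1/|\G(-\nu)|\geq e^{-\delta V}.
\end{equation}
The second inequality is the only way in which we use $\nu\notin\Z_{\geq0}$. All estimates below are uniform in such $\nu$ and in $t\in[T,2T]$.

\subsection{Local approximations}

Suppressing the dependence on $t$, set
\[
 Y(u):=\frac{\Theta(-t^2-2tu)}{G(1/2+it)},\qquad f_\lambda(x):=\frac{(2t)^\lambda\,\Theta_\lambda(-t^2-2tx)}{G(1/2+it)}\qquad(|\lambda|\leq V).
\]
Then $f_\lambda'=-f_{\lambda+1}$. If $k$ is the least non-negative integer with $k\geq\lambda+1$, then \e{weyl} becomes
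\begin{equation}\label{flam}
 f_\lambda(x)=\frac{(-1)^k}{\G(k-\lambda)}\int_0^\infty Y^{(k)}(x+u)\,u^{k-\lambda-1}\,du .
\end{equation}

Let $|\Im u|\leq8$. For $-h\leq\Re u\leq2\LL^2$ we have $\sqrt{t^2+2tu}=t+u+O(\LL^4/T)$. So \e{stir} and the convexity bounds for $\zeta$ and $\zeta'$ give
\begin{equation}\label{Y}
 Y(u)=e^{(i\ell-\pi/4)u}\zeta(1/2+it+iu)+O\bigl(T^{|\Im u|/2-2/3}\bigr),\qquad |Y(u)|\leq T^{|\Im u|/2+1/4+o(1)}.
\end{equation}
For $\Re u\geq0$, \e{xib} gives $|Y(u)|\leq T^Ce^{-(t'-t)/2}$ with $t':=\sqrt{t^2+2t\Re u}$. Consequently, in \e{flam} and the similar integrals below, the range $u\geq\LL^2$ contributes $O(T^{-10})$. With Cauchy's estimate we obtain
\begin{equation}\label{fb}
 |f_\lambda(x)|\leq T^{|\Im x|/2+1/4+o(1)}\qquad(|x|\leq6).
\end{equation}

\begin{lemma}\label{off}
For $|x|\leq5$ and $|\Im x|\geq2$ we have $|f_\nu(x)|=T^{|\Im x|/2+o(1)}$.
\end{lemma}

\begin{proof}
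As $|f_\nu(\bar x)|=|f_\nu(x)|$, we may assume $\Im x\leq-2$. Insert \e{Y} into \e{flam}, expand $\zeta$ in its Dirichlet series, and treat the error by Cauchy's estimate on unit circles. This gives
\[
 f_\nu(x)=\sum_{m=1}^\infty m^{-1/2-it}\,r_m^\nu\,e^{-r_mx}+O\bigl(T^{|\Im x|/2-1/7}\bigr),\qquad r_m:=\frac\pi4-i(\ell-\log m).
\]
The first term has modulus $T^{|\Im x|/2+o(1)}$. Considering $\log m\leq\ell/2$ and $\log m>\ell/2$ separately shows $\log|r_m/r_1|\ll(\Lambda/\LL)\log m$. So the $m$th term is at most $m^{-5/2+o(1)}$ times the first in modulus, uniformly in $m$. Since $\zeta(5/2)<2$, the first term dominates.
\end{proof}

To pass to the polynomial, let
\[
 z:=-t^2-2tx,\qquad X:=\frac dz+2z,\qquad \tilde f(x):=\frac{(2t)^\nu}{G(1/2+it)}\cdot\frac{P^{d,\nu}(X/2)}{H_d(X/2)} .
\]

\begin{lemma}\label{approx}
For $|x|\leq5$, the function $\tilde f$ is holomorphic and $|\tilde f(x)-f_\nu(x)|\leq T^{|\Im x|/2-1/2}$.
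\end{lemma}

\begin{proof}
Take $s=ze^{i\varphi}$ in \e{gen} and in the same formula for $H_d$. Writing $ze^{i\varphi}=-t^2-2tx_\varphi$, we find
\[
 \tilde f(x)=\frac{\int_{-\pi}^\pi\mathcal K(\varphi)f_\nu(x_\varphi)\,d\varphi}{\int_{-\pi}^\pi\mathcal K(\varphi)\,d\varphi},\qquad
 \mathcal K(\varphi):=\exp\bigl(d(e^{i\varphi}-1-i\varphi)-z^2(e^{i\varphi}-1)^2\bigr).
\]
Since $z^2=o(d)$ we have $|\mathcal K(\varphi)|\leq e^{-d\varphi^2/6}$, and the denominator is asymptotic to $\sqrt{2\pi/d}$ by dominated convergence. In particular $H_d(X/2)\neq0$.

For $|\varphi|\geq T^{-7/5}$ we have $|\mathcal K|\leq\exp(-T^{6/5}/6)$, whereas $|f_\nu(x_\varphi)|\leq\exp(CT\LL)$ by \e{growth}. This range is negligible. For smaller $\varphi$ we have $x_\varphi-x\ll T|\varphi|$, and \e{fb} with $\lambda=\nu+1$ gives $|f_\nu(x_\varphi)-f_\nu(x)|\leq|\varphi|\,T^{|\Im x|/2+5/4+o(1)}$. Averaging replaces $|\varphi|$ by $O(d^{-1/2})=O(T^{-2})$.
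\end{proof}

Let $\mathcal E$ be the set of $t\in[T,2T]$ for which $\tilde f$ has a non-real zero in $|x|<4$. It is relatively open by Hurwitz's theorem. Put
\[
 j:=\lfloor V/(10\Lambda)\rfloor .
\]

\begin{lemma}\label{rolle}
If $T$ is large and $t\notin\mathcal E$, then
\[
 |\tilde f(0)|\leq\frac{4^{j-1}}{(j-1)!}\int_{-4}^4|\tilde f^{(j)}(x)|\,dx .
\]
\end{lemma}

\begin{proof}
We claim that $\tilde f$ has at least $j$ zeros in $(-4,4)$, counted with multiplicity. Suppose this fails along a sequence with $T\to\infty$. Let $q$ be $\tilde f$ divided by the monic polynomial with these zeros. Then $\LL^{-1}\log|q|$ is harmonic in $|x|<4$. It is uniformly bounded above, by \e{fb}, Lemma \ref{approx} and the maximum principle on $|x|\leq5$. As $j=o(\LL)$, Lemmas \ref{off} and \ref{approx} show that it tends to $|\Im x|/2$ where $|\Im x|\geq2$. By Harnack's theorem a subsequence converges to a harmonic function on the disk. This limit equals $\Im x/2$ on one open set and $-\Im x/2$ on another, which is impossible.

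Up to a constant factor, $\tilde f$ is real on $[-4,4]$. By Rolle's theorem $\tilde f^{(j-1)}$ has a zero there, so it is bounded by $\int_{-4}^4|\tilde f^{(j)}|$. The remainder formula for interpolation at $j-1$ zeros of $\tilde f$ completes the proof.
\end{proof}

\subsection{The non-local term}

For real $|x|\leq4$, split the integral \e{flam} where $x+u=h/2$, and integrate the second piece by parts $k$ times. The result is $f_\lambda(x)=R_\lambda(x)+U_\lambda(x)$ with
\begin{align*}
 R_\lambda(x)&:=\frac{(-1)^k}{\G(k-\lambda)}\int_x^{h/2}Y^{(k)}(u)(u-x)^{k-\lambda-1}du+\sum_{m=0}^{k-1}\frac{(-1)^mY^{(m)}(h/2)\,(h/2-x)^{m-\lambda}}{\G(m+1-\lambda)},\\
 U_\lambda(x)&:=\frac1{\G(-\lambda)}\int_{h/2}^\infty Y(u)(u-x)^{-\lambda-1}\,du .
\end{align*}
Only $U_\lambda$ sees the peak of $\Pi$ at $u=h$, and it vanishes when $\lambda\in\Z_{\geq0}$.

\begin{lemma}\label{sizes}
For real $|x|\leq4$, $|\lambda|\leq V$ and $\delta<1/20$ we have
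\begin{align}
 \|R_\lambda(x)\|&\leq e^{3|\lambda|\Lambda+o(V)},\label{Rb}\\
 \|U_\nu(0)\|&\geq e^{(1/2-O(\delta))V},\label{Ul}\\
 \|U_{\nu+j}(x)\|/j!&\leq e^{(19/40+O(\delta))V}.\label{Uu}
\end{align}
\end{lemma}

\begin{proof}
By \e{Y}, \e{second} and Lemma \ref{Pi} we have $\|Y(u)\|\leq e^{o(V)}$ for real $|u|\leq2h/3$. This bound extends to complex $u$ within $1/\LL$ of $[-4,h/2]$. To see this, pair $Y(u)$ with any unit vector of $L^2(\mu)$, and apply the two-constants theorem in the unit half-disks centered on that interval. On their arcs $\|Y\|\leq T$, and the arcs have harmonic measure $O(1/\LL)$ at the points in question. Cauchy's estimate now gives
\[
 \|Y^{(m)}(u)\|\leq m!\,\LL^me^{o(V)}\leq\LL^{3m/2}e^{o(V)}\qquad(-4\leq u\leq h/2,\ m\leq k\leq|\lambda|+2).
\]
In $R_\lambda$ the reciprocal gamma factors are $\ll\LL^{|\lambda|/2+1}$, and the powers of $u-x$ and $h/2-x$ contribute at most $h^{|\lambda|+2}$. This proves \e{Rb}.

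Next, \e{Y} and \e{corr} give
\[
 \G(-\nu)\int U_\nu(0)M(t)\,d\mu(t)=\int_{h/2}^{\LL^2}g(u-h)\Pi(u)e^{-\pi u/4}u^{-\nu-1}\,du+O(T^{-1/6}).
\]
The integrand on the right is non-negative. By Lemma \ref{Pi} and \e{nuhyp}, the range $|u-h|\leq1/\LL$ alone contributes at least $e^{(1-O(\delta))V}$. Then \e{Ul} follows from \e{nuhyp}, the Cauchy--Schwarz inequality and $\|M\|\ll e^{V/2}$.

Finally, $\|Y(u)\|\leq e^{V/2+o(V)}$ for all $u\geq0$. As $\nu+j\geq1$, the reflection formula and Minkowski's inequality give
\[
 \frac{\|U_{\nu+j}(x)\|}{j!}\leq\frac{\G(\nu+j+1)}{j!}\,(h/3)^{-\nu-j}\,e^{V/2+o(V)} .
\]
Here $(h/3)^{-j}=e^{-V/40+o(V)}$, while $\G(\nu+j+1)/j!$ and $(h/3)^{-\nu}$ are each at most $\LL^{|\nu|+1}\leq e^{\delta V}$. This is \e{Uu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We have $f_\nu^{(j)}=(-1)^j(R_{\nu+j}+U_{\nu+j})$ and $3j\Lambda\leq3V/10$. So \e{Rb}, \e{Uu} and Lemma \ref{approx}, with Cauchy's estimate on circles of radius $1/2$, show that
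\[
 \|\tilde f^{(j)}(x)\|/j!\leq e^{(19/40+O(\delta))V}\qquad(-4\leq x\leq4).
\]
Since $j4^j=e^{o(V)}$, Lemma \ref{rolle} gives a bound of the same form for the norm of $\tilde f(0)$ restricted to $t\notin\mathcal E$. Also $\|\tilde f(0)-U_\nu(0)\|\leq e^{O(\delta)V}$ by \e{Rb} and Lemma \ref{approx}. Hence
\[
 \int_{t\notin\mathcal E}|U_\nu(0)|^2\,d\mu\leq e^{(19/20+O(\delta))V}.
\]
By \e{Ul} the integral over all $t$ is at least $e^{(1-O(\delta))V}$. Fixing $\delta$ small enough, we deduce that $\int_{\mathcal E}|U_\nu(0)|^2d\mu\geq1$ for large $T$.

The fourth moment bound $\int_0^T|\zeta(1/2+it)|^4dt\ll T\LL^4$ \cite[Sect.~7.6]{Tit}, with \e{Y} and Minkowski's inequality, gives $\int_T^{2T}|U_\nu(0)|^4dt\leq T^{1+o(1)}$. As $W\leq T^{o(1)}$, the Cauchy--Schwarz inequality now shows that $\mathcal E$ has Lebesgue measure at least $T^{1-o(1)}$.

Each $t\in\mathcal E$ supplies a non-real $z$ with $|z+t^2|<8t$ such that $P^{d,\nu}(X/2)=0$ for $X=d/z+2z$. A given $z$ can arise only from $t$ in an interval of bounded length, so there are at least $T^{1-o(1)}$ such points $z$. They lie in $0<|z|^2<d/2$, where $z\mapsto X$ is injective and $\Im X=(2-d/|z|^2)\Im z\neq0$. Therefore $Z(d,\nu)\geq T^{1-o(1)}=d^{1/4-o(1)}$.
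\end{proof}

\end{document}
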